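# Relative modularity of unrolled quantum groups and supergroups at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rupert proved that the weight modules of the unrolled restricted quantum group of a simple Lie algebra form a generically semisimple ribbon category with trivial Müger center. We prove that this category is always relative modular, so that it defines a three-dimensional TQFT, and we determine exactly when the usual grading can be used. This follows from a classification of the ribbon structures, gradings and relative modular structures on the weight category of any finite-dimensional Nichols algebra of diagonal type. We also obtain relative modular categories from $\mathfrak{osp}(m|2k)$, $D(2,1;\alpha)$ with $\alpha$ rational, $F(4)$ and $G(3)$. For these superalgebras this solves a problem of Porter and Young.

## 1. Introduction

### Previous results

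Rupert's theorem [Ru] extends work of Geer and Patureau-Mirand [GP] from odd roots of unity to arbitrary ones. To obtain a TQFT one needs a stronger property, *relative modularity* [CGP, DR]. To my knowledge it has been proved in the following cases:

- $\mathfrak{sl}_2$ at roots of even order not divisible by 8 [BCGP1, DR]. At the remaining even orders the usual grading gives spin invariants [BCGP2].
- Simple Lie algebras at roots of odd order (De Renzi, Geer and Patureau-Mirand [DGP]).
- $\mathfrak{sl}(m|k)$, $m\ne k$, at odd order [AGP].
- $\mathfrak{gl}(1|1)$ and other superalgebras with abelian even part [GY, GGY].
- $\mathfrak{osp}(1|2)$ at orders $\not\equiv4\pmod 8$ [CHRY].
- $\mathfrak{osp}(2|2k)$ at odd order not dividing $k$ (Porter and Young [PY]).

Porter and Young pose the problem of treating the superalgebras of type II, among which only $\mathfrak{osp}(1|2)$ was known. General sufficient conditions in terms of $S$-matrices are given in [GPR].

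### Setting

A *datum* consists of an abelian group $\Lambda$, a symmetric bicharacter $\chi:\Lambda\times\Lambda\to\mathbb C^\times$, and $\mathbb Z$-independent elements $\alpha_1,\dots,\alpha_n\in\Lambda$. Put
$$Q=\bigoplus_i\mathbb Z\alpha_i,\qquad q_{ij}=\chi(\alpha_i,\alpha_j),\qquad b=\chi^2,\qquad L^\perp=\{\lambda\in\Lambda: b(\lambda,L)=1\}.$$
We require:

- **(D1)** The Nichols algebra $\mathfrak B=\bigoplus_{\beta\in Q}\mathfrak B_\beta$ with braiding matrix $(q_{ij})$ is finite-dimensional.
- **(D2)** $Q\cap\Lambda^\perp=0$.

Let $\delta\in Q$ be the top degree of $\mathfrak B$. Let $\mathcal C$ be the braided category of finite-dimensional weight modules over the double of $\mathfrak B$, and let $M(\lambda)$ be its Verma modules (see §2).

A *pivot* is a character $\kappa$ of $\Lambda$ with $\kappa(\alpha_i)=q_{ii}$ for all $i$. Pivots exist because $\mathbb C^\times$ is divisible. Given a pivot, put
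$$\theta(\lambda)=\chi(\lambda,\lambda)\kappa(\lambda),\qquad H(\lambda)=\sum_\beta\dim\mathfrak B_\beta\;\kappa(\beta)^{-1}b(\lambda,\beta)^{-1}.$$
The function $H$ does not depend on the pivot.

### New results

**Theorem A.**

1. The ribbon structures on the braided category $\mathcal C$ correspond bijectively to the pivots with $\kappa^2=b(\delta,\cdot)^{-1}$. The twist on $M(\lambda)$ is $\theta(\lambda)$. Fix such a pivot for the rest of the statement.
2. $M(\lambda)$ is projective if and only if $H(\lambda)\neq0$, and it is then simple. The projective ideal has a nonzero modified trace, unique up to a scalar. It can be normalized so that $\mathsf d(M(\lambda))=\kappa(\lambda)/H(\lambda)$.
3. The faithful gradings of $\mathcal C$ by abelian groups are the weight gradings by $\Lambda/L$, for subgroups $L\supseteq Q$. The component $\mathcal C_g$ is semisimple if and only if $H$ has no zero on the coset $g$. The centralizer of $\mathcal C_0$ consists of the direct sums of one-dimensional modules with weights in $L^\perp$.
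4. Put $Z=L\cap L^\perp$. The grading by $\Lambda/L$ is part of a relative modular structure **if and only if**
$$[L:Z]<\infty\quad\text{and}\quad\theta|_Z=1.$$
In that case the periodicity group is necessarily $Z$, and the modularity parameter and stabilization coefficients are
$$\zeta=\kappa(\delta)\,[L:Z],\qquad \Delta_-=\sum_{\gamma\in L/Z}\theta(\gamma)^{-1},\qquad \Delta_+=\kappa(\delta)\sum_{\gamma\in L/Z}\theta(\gamma).$$

For the next two theorems, fix coprime positive integers $a,r$ and write $q^x=e^{\pi i ax/r}$. Thus $r$ is the order of $q^2$.

Let $\mathfrak g$ be a simple Lie algebra with root lattice $Q$ and weight lattice $P$. Short roots have square length 2, and $d_i=(\alpha_i,\alpha_i)/2$. As in [Ru], assume $r>\max_i d_i$. Write $v_2$ for the 2-adic valuation.

**Theorem B.** The braided category of weight modules over $\overline U_q^H(\mathfrak g)$ has exactly one ribbon structure, and it always admits a relative modular structure. If $r$ is even, it is relative modular for the grading by $\mathfrak h^*/P$. For the usual grading by $\mathfrak h^*/Q$ and arbitrary $r$, it is relative modular except in exactly the following cases.

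| Type | Exceptional values of $r$ |
|---|---|
| $A_n$, $n$ odd | $v_2(r)>v_2(n+1)$ |
| $B_n$; $E_7$; $C_n$ and $D_n$ with $n\equiv2\pmod 4$ | $4\mid r$ |
| $C_n$ with $n\equiv3$, $D_n$ with $n\equiv1\pmod 4$ | $r\equiv4\pmod 8$ |
| $C_n$ with $n\equiv1$, $D_n$ with $n\equiv3\pmod 4$ | $8\mid r$ |

**Theorem C.** Let $\mathfrak g$ be one of $\mathfrak{sl}(m|k)$ with $m\ne k$, $\mathfrak{gl}(m|k)$, $\mathfrak{osp}(m|2k)$, $D(2,1;\alpha)$ with $\alpha\in\mathbb Q\setminus\{0,-1\}$, $F(4)$ or $G(3)$. Scale the invariant form to be integral on the roots. Suppose that $q^{(\beta,\beta)}$ has order greater than 3 for every even root $\beta$, or more generally that condition (S) of §6 holds.

Then the braided category of weight supermodules over the unrolled restricted quantum supergroup has exactly one ribbon structure, and it admits a relative modular structure.

Every diagonal braiding is twist-equivalent to one with a symmetric matrix. The next theorem therefore covers every finite-dimensional entry of Heckenberger's list [H2], including the modular, supermodular and unidentified types of [AA].

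**Theorem D.** Every symmetric matrix $(q_{ij})$ with finite-dimensional Nichols algebra comes from a datum whose weight category is relative modular.

By [DR], each of these relative modular categories defines a graded extended three-dimensional TQFT. We do not treat irrational $\alpha$, or systems of linearly dependent simple roots such as that of $\mathfrak{psl}(k|k)$.

**Credit for methods.** Testing the ribbon identity on generic modules is an idea of [GP]. Proving modularity through transparent morphisms follows [DGP]. Theorem A(1) is analogous to the criteria of [KR, LS] for finite-dimensional doubles. Criteria for simplicity of Verma modules are known from Shapovalov determinants [HY]; here we use open Hopf links instead, which avoids both determinants and Kac modules. Lattice choices related to ours appear in rank one in [CGR, CHRY].

## 2. Definitions and quoted results

### The category

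Let $U$ be generated by the group algebra $U^0$ of $Q$, with basis $K_\gamma$, and by two copies $U^+=\langle E_i\rangle$ and $U^-=\langle F_i\rangle$ of $\mathfrak B$. Write $K_i=K_{\alpha_i}$. The relations are
$$K_\gamma E_iK_{-\gamma}=\chi(\gamma,\alpha_i)E_i,\quad K_\gamma F_iK_{-\gamma}=\chi(\gamma,\alpha_i)^{-1}F_i,\quad [E_i,F_j]=\delta_{ij}(K_i-K_i^{-1}).$$
This is a Hopf algebra in which the $K_\gamma$ are group-like and
$$\Delta E_i=1\otimes E_i+E_i\otimes K_i,\qquad \Delta F_i=K_i^{-1}\otimes F_i+F_i\otimes1.$$
Throughout, "restricted" means that $U^\pm$ are the Nichols algebras.

An object of $\mathcal C$ is a finite-dimensional $U$-module with a grading $W=\bigoplus_{\lambda\in\Lambda}W_\lambda$ such that $E_i$ and $F_i$ have degrees $\alpha_i$ and $-\alpha_i$, and $K_\gamma$ acts on $W_\lambda$ by $\chi(\gamma,\lambda)$. Morphisms preserve the grading. In the Lie case, the grading records the action of the unrolling generators $H_i$.

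We use the following standard facts [AA, H3, AY].

- $\dim\mathfrak B_\beta=\dim\mathfrak B_{\delta-\beta}$ for all $\beta$.
- Multiplication gives linear isomorphisms $U^\mp\otimes U^0\otimes U^\pm\cong U$.
- $\mathcal C$ is a rigid braided category with braiding
$$c=\mathrm{flip}\circ\chi\circ\sum_\beta R_\beta .$$
Here $\chi$ acts on $W_\lambda\otimes Y_\mu$ by $\chi(\lambda,\mu)$, and $R_\beta\in U^+_\beta\otimes U^-_{-\beta}$, with $R_0=1\otimes1$ and $R_{\alpha_i}=E_i\otimes F_i$.

Write $c^2_{W,Y}=c_{Y,W}c_{W,Y}$. As in any tensor category, the projective objects form a tensor ideal closed under duals.

The Verma module $M(\lambda)$ is free over $U^-$ on a vector of weight $\lambda$ killed by all $E_i$. It has endomorphism ring $\mathbb C$ and a unique simple quotient $S(\lambda)$. The $S(\lambda)$ are all the simple objects, and their characters are linearly independent.

The module $I(\mu)=U\otimes_{U^0}\mathbb C$, with generator of weight $\mu$, represents the functor $W\mapsto W_\mu$. So it is projective, and $\mathcal C$ has enough projectives. It is free over $U^+$ and over $U^-$. Setting $B=\sum_\beta\dim\mathfrak B_\beta\,e^{-\beta}$, we have
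$$\operatorname{ch}M(\mu)=e^\mu B,\qquad \operatorname{ch}I(\mu)=e^{\mu+\delta}B^2.\tag{1}$$

The one-dimensional modules are the $\mathbb C_z$ with weight $z\in Q^\perp$. The operator $c^2_{W,\mathbb C_z}$ acts on $W_\lambda\otimes\mathbb C_z$ by $b(\lambda,z)$.

Let a pivot $\kappa$ act on $W_\lambda$ by $\kappa(\lambda)$. Conjugation by this operator implements the square of the antipode. It therefore defines a pivotal structure, with right evaluation $\widetilde{\mathrm{ev}}(w\otimes f)=f(\kappa w)$. We write $\operatorname{ptr}$ for the right partial trace.

In a rigid braided category, the formula $\theta_W=\operatorname{ptr}_W(c_{W,W})$ gives a bijection from pivotal structures to *balancings*. These are the natural automorphisms of the identity functor satisfying $\theta_{W\otimes Y}=c^2_{W,Y}(\theta_W\otimes\theta_Y)$. A balancing is a ribbon structure when $\theta_{W^*}=(\theta_W)^*$; see [EGNO, §8.10].

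The *open Hopf link* is
$$\Phi_{Y,W}=\operatorname{ptr}_Y(c^2_{W,Y})\in\operatorname{End}W.$$

### Modified traces and relative modular categories

A *modified trace* is a family of linear forms $\mathsf t_W$ on $\operatorname{End}W$, for $W$ projective, such that $\mathsf t(fg)=\mathsf t(gf)$ and $\mathsf t_{W\otimes Y}=\mathsf t_W\circ\operatorname{ptr}_Y$. Put $\mathsf d(W)=\mathsf t_W(\mathrm{id})$.

**(T)** [GKP] Consider a locally finite pivotal tensor category over $\mathbb C$ with enough projectives. If the projective cover of $\mathbb 1$ is self-dual, then a nonzero modified trace exists and is unique up to a scalar.

Consider a ribbon category with a nonzero modified trace and a grading by an abelian group $G$. All gradings are taken to be *faithful*, meaning that every component is nonzero. The category is *relative pre-modular*, with periodicity group $Z$ and critical set $X\subset G$, if the following hold [DR, GPR].

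- **(P1)** $X=-X$, and $X$ is *small*: finitely many translates of $X$ never cover $G$.
- **(P2)** There is a monoidal functor $\sigma:Z\to\mathcal C_0$ whose values have trivial twist, and $Z$ acts freely on the isomorphism classes of simple objects by tensoring.
- **(P3)** There is a bicharacter $\psi$ on $G\times Z$ with $c^2_{W,\sigma(z)}=\psi(g,z)\,\mathrm{id}$ for all $W\in\mathcal C_g$.
- **(P4)** For $g\notin X$, the category $\mathcal C_g$ is semisimple and has a finite set $\Theta(g)$ of representatives for the $Z$-orbits of its simple objects.

For $h\notin X$ put $\Phi_{h,W}=\sum_{Y\in\Theta(h)}\mathsf d(Y)\Phi_{Y,W}$. This is the Kirby-coloured meridian around $W$. The category is *relative modular* if there is $\zeta\neq0$ such that, for all $g,h\notin X$ and $V,V'\in\Theta(g)$,
$$\mathsf d(V)\,\Phi_{h,V\otimes V'^*}=\begin{cases}\zeta\;\mathrm{coev}_V\circ\widetilde{\mathrm{ev}}_V&\text{if }V=V',\\0&\text{if }V\ne V'.\end{cases}\tag{2}$$

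We quote three facts about relative pre-modular categories.

**(R1)** For $W,Y\in\mathcal C_0$ and $h\notin X$,
$$c^2_{W,Y}\circ(\Phi_{h,W}\otimes\mathrm{id}_Y)=\Phi_{h,W}\otimes\mathrm{id}_Y .$$
This is the handle slide [CGP, Lemma 5.9] of a strand of degree zero over the meridian, as used in [DGP].

**(R2)** For $g\notin X$ and $V\in\mathcal C_g$ simple, the scalar
$$\Delta_-=\theta_V^{-1}\sum_{Y\in\Theta(g)}\mathsf d(Y)\,\theta_Y^{-1}\,\Phi_{Y,V}$$
is independent of $g$, $V$ and the representatives [CGP, Lemma 5.10; GPR].

**(R3)** In the relative modular case, the opposite stabilization coefficient $\Delta_+$ satisfies $\Delta_+\Delta_-=\zeta$ [DR, Proposition 1.2].

## 3. Proof of Theorem A(1)–(3)

Start with an arbitrary pivot $\kappa$. Call $\lambda$ *typical* if $H(\lambda)\neq0$.

By (D2), the characters $b(\cdot,\gamma)$ with $\gamma\in Q$ are distinct, hence linearly independent. So the functions $x_i=b(\cdot,\alpha_i)^{-1}$ on $\Lambda$ are algebraically independent. Each translate $H(\cdot+\mu)$ is a polynomial in the $x_i$ with constant term 1, so a finite product of translates is a nonzero function. This proves:

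**(G)** For every finite $F\subset\Lambda$ there is $\lambda\in\Lambda$ such that all elements of $\lambda+F$ are typical.

**Lemma 1.** On $M(\lambda)$ and $S(\lambda)$ the balancing is $\theta(\lambda)$, and $\Phi_{Y,-}$ is the scalar
$$\sum_\mu\dim Y_\mu\;\kappa(\mu)\,b(\lambda,\mu).$$
In particular,
$$\Phi_{M(\mu),M(\lambda)}=\kappa(\mu)\,b(\lambda,\mu)\,H(\lambda).\tag{3}$$

*Proof.* Let $W$ be either module, $v$ its highest weight vector, and $y\in Y_\mu$. Since all $E_i$ kill $v$, we have $c(v\otimes y)=\chi(\lambda,\mu)\,y\otimes v$. Taking $Y=W$ and the partial trace gives $\theta_Wv=\chi(\lambda,\lambda)\kappa(\lambda)v$.

Applying $c$ a second time gives
$$c^2(v\otimes y)\in b(\lambda,\mu)\,v\otimes y+\sum_{\beta\ne0}W_{\lambda-\beta}\otimes Y_{\mu+\beta}.$$
The terms with $\beta\neq0$ do not contribute to the partial trace over $Y$. This gives the scalar, and (3) follows from (1). ∎

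**Lemma 2.** If $\lambda$ is typical, then $M(\lambda)$ is simple and projective, and $M(\lambda)^*\cong M(\delta-\lambda)$.

*Proof.* By Lemma 1 and (1),
$$\Phi_{I(0),S(\lambda)}=\kappa(\delta)\,b(\lambda,\delta)\,H(\lambda)^2\ne0 .$$
By its definition, this endomorphism factors through the projective module $S(\lambda)\otimes I(0)\otimes I(0)^*$. Hence $S(\lambda)$ is projective. The surjection from the indecomposable module $M(\lambda)$ onto $S(\lambda)$ then splits, so it is an isomorphism.

The dual is simple of highest weight $\delta-\lambda$ and has dimension $\dim\mathfrak B$. It is therefore $M(\delta-\lambda)$. ∎

Suppose $\lambda+\mu$ is typical for every weight $\mu$ of $W$. Characters determine composition factors, and typical simple modules are projective. Hence
$$M(\lambda)\otimes W\cong\bigoplus_\mu M(\lambda+\mu)^{\oplus\dim W_\mu}.\tag{4}$$
By (G), such a $\lambda$ exists for every $W$.

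**Lemma 3.** Every monoidal automorphism $\eta$ of the identity functor acts on weight spaces through a character of $\Lambda/Q$. Every faithful grading is the weight grading by $\Lambda/L$ for some $L\supseteq Q$.

*Proof.* Let $u(\lambda)$ be the scalar by which $\eta$ acts on $M(\lambda)$. There is a nonzero morphism $M(\lambda+\mu)\to M(\lambda)\otimes M(\mu)$, so $u$ is a character. Applying (4) with $W=M(0)$ gives $u(\lambda)=u(\lambda-\alpha_i)$ for some $\lambda$. Thus $u|_Q=1$.

An indecomposable $W$ has all its weights in one coset $\mu+Q$. By (4), $u(\lambda)\,\mathrm{id}\otimes\eta_W=u(\lambda+\mu)\,\mathrm{id}$ for a suitable $\lambda$. So $\eta_W=u(\mu)$.

For a grading by $G$, let $u(\lambda)\in G$ be the degree of $M(\lambda)$, which is also the degree of $S(\lambda)$. The same argument shows that $u$ is a homomorphism vanishing on $Q$. An indecomposable module has the degree of any of its simple submodules. Hence the grading is induced by $u$, and $u$ is onto by faithfulness. Take $L=\ker u$. ∎

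Two pivotal structures differ by a monoidal automorphism of the identity. So every pivotal structure comes from a unique pivot.

**Proposition 4.** For every pivot,
$$\theta(\delta)=1\qquad\text{and}\qquad\kappa(\gamma)^2\,b(\delta,\gamma)=1\quad(\gamma\in Q).\tag{5}$$
The associated balancing is a ribbon structure if and only if $\kappa^2b(\delta,\cdot)=1$ on all of $\Lambda$.

*Proof.* The equation $(\theta'_W)^*=\theta_{W^*}$ defines a second balancing $\theta'$. The quotient $\theta'\theta^{-1}$ is a monoidal automorphism of the identity, so it is given by a character $u$ of $\Lambda/Q$. For typical $\lambda$, Lemmas 1 and 2 give
$$u(\lambda)=\frac{\theta(\delta-\lambda)}{\theta(\lambda)}=\frac{\theta(\delta)}{\kappa(\lambda)^2\,b(\delta,\lambda)}.$$
By (G), every weight is a difference of two typical weights. Hence $u=\kappa^{-2}b(\delta,\cdot)^{-1}$ on all of $\Lambda$, and then $\theta(\delta)=1$. The second identity in (5) says that $u|_Q=1$. The ribbon condition says that $u=1$. ∎

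This proves A(1). For the rest of §3 and in §4, $\kappa$ is a ribbon pivot.

*Proof of A(2).* Let $P_{\mathbb 1}$ be the projective cover of $\mathbb 1$. It is a summand of $I(0)$, so it is free over each of the local algebras $U^\pm$. Choose a vector $v\in P_{\mathbb 1}$ of weight zero mapping to $1$. It lies outside $\operatorname{rad}(U^\pm)P_{\mathbb 1}$, so $U^\pm v$ is free of rank one. Thus $\delta$ and $-\delta$ are weights of $P_{\mathbb 1}$, and $\delta$ is a weight of both $P_{\mathbb 1}$ and $P_{\mathbb 1}^*$.

Fix a typical $\lambda_0$ and put $V=M(\lambda_0)$. The module $V\otimes V^*$ is projective and self-dual, and it maps onto $\mathbb 1$. So it has a summand isomorphic to $P_{\mathbb 1}$ and a summand isomorphic to $P_{\mathbb 1}^*$. Its weight space of weight $\delta$ is one-dimensional. By Krull–Schmidt, $P_{\mathbb 1}\cong P_{\mathbb 1}^*$, and (T) provides the trace $\mathsf t$.

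Every projective $W$ is a retract of $V\otimes(V^*\otimes W)$. So $\mathsf d(V)=0$ would force $\mathsf t=0$. We may therefore normalize $\mathsf d(V)=\kappa(\lambda_0)/H(\lambda_0)$.

For projective $W$ and $Y$, cyclicity gives
$$\mathsf t_W(\Phi_{Y,W})=\mathsf t(c^2_{W,Y})=\mathsf t(c^2_{Y,W})=\mathsf t_Y(\Phi_{W,Y}).\tag{6}$$
Suppose $M(\lambda)$ is projective. Applying (6) and (3) to $M(\lambda)$ and $V$ gives
$$\mathsf d(M(\lambda))\,H(\lambda)=\kappa(\lambda).$$
In particular $\lambda$ is typical. Together with Lemma 2, this proves A(2). ∎

*Proof of A(3).* Lemma 3 classifies the gradings. If every $\lambda\in g$ is typical, then all simple objects of $\mathcal C_g$ are projective, so $\mathcal C_g$ is semisimple. Conversely, if $\mathcal C_g$ is semisimple, then each $M(\lambda)$ with $\lambda\in g$ is projective, so $\lambda$ is typical.

Suppose $W$ centralizes $\mathcal C_0$, and let $0\neq w\in W_\nu$. Take $\mu\in L$, and let $y$ be the highest weight vector of $Y=M(\mu)$. The component of $c^2_{Y,W}(y\otimes w)$ in $Y_\mu\otimes W$ is $b(\mu,\nu)\,y\otimes w$. Its component in $Y_{\mu-\alpha_i}\otimes W$ is a nonzero multiple of $F_iy\otimes E_iw$. Since $F_iy\ne0$, we get $\nu\in L^\perp$ and $E_iw=0$.

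Now let $y$ be the generator of $Y=I(0)$. Since all $E_i$ kill $w$, the component of $c^2_{W,Y}(w\otimes y)$ in $W\otimes Y_{\alpha_i}$ is a nonzero multiple of $F_iw\otimes E_iy$. Hence $F_iw=0$.

So $W$ is a direct sum of modules $\mathbb C_\nu$ with $\nu\in L^\perp$. Conversely, all such sums centralize $\mathcal C_0$. ∎

## 4. Proof of Theorem A(4)

Fix $L\supseteq Q$ and put $Z=L\cap L^\perp$. We have
$$\theta(\lambda+\mu)=\theta(\lambda)\theta(\mu)b(\lambda,\mu),\qquad\theta(\lambda)^2=b(\lambda,\lambda-\delta).$$
Since $\delta\in L$, it follows that
$$\theta|_Z\text{ is a homomorphism }Z\to\{\pm1\}.\tag{7}$$

Let $X_L$ be the set of $g\in\Lambda/L$ for which $\mathcal C_g$ is not semisimple. It is symmetric by duality. The function $H$ is $Z$-periodic. Hence A(3) and (G) show that $X_L$ is small whenever $[L:Z]<\infty$.

**Lemma 5.** For typical $\lambda,\lambda',\mu$ and $W=M(\lambda)\otimes M(\lambda')^*$,
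$$\mathsf d(M(\mu))\;\mathsf t_W(\Phi_{M(\mu),W})=\kappa(\delta+\lambda-\lambda')\;b(\lambda-\lambda',\mu).$$

*Proof.* Put $\nu=\delta+\lambda-\lambda'$, so that $\operatorname{ch}W=e^\nu B^2$. By (6) and Lemma 1, the left side equals
$$\mathsf d(M(\mu))^2\,\kappa(\nu)\,b(\mu,\nu)\,H(\mu)^2=\kappa(\mu)^2\,\kappa(\nu)\,b(\mu,\nu).$$
Now use $\kappa(\mu)^2b(\delta,\mu)=1$. ∎

**Necessity.** Suppose the grading is part of a relative modular structure with periodicity group $Z'$. The objects $\sigma(z)$ are invertible, hence one-dimensional. By freeness, taking weights identifies $Z'$ with a subgroup of $L$.

Condition (P3) with $g=0$ gives $Z'\subseteq Z$, and (P2) gives $\theta|_{Z'}=1$. Choose $g$ outside the critical set. Since $S(\lambda)\otimes\mathbb C_z\cong S(\lambda+z)$, condition (P4) gives $[L:Z']<\infty$.

Suppose $Z'\neq Z$. Then there are distinct $M(\lambda),M(\lambda')\in\Theta(g)$ with $\lambda-\lambda'\in Z$. The function $b(\lambda-\lambda',\cdot)$ is constant on $g$. By Lemma 5, the trace of $\Phi_{g,M(\lambda)\otimes M(\lambda')^*}$ is a sum of $[L:Z']$ equal nonzero terms. This contradicts (2). Hence $Z'=Z$.

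**Sufficiency.** Suppose $[L:Z]<\infty$ and $\theta|_Z=1$. Take $X=X_L$, $\sigma(z)=\mathbb C_z$ and $\psi(\lambda+L,z)=b(\lambda,z)$. Conditions (P1)–(P4) hold by the results above.

Let $g,h\notin X$ and $V,V'\in\Theta(g)$. Put $f=\Phi_{h,V\otimes V'^*}$. By (R1) and naturality of the braiding, the image of $f$ centralizes $\mathcal C_0$. The image also lies in $\mathcal C_0$. By A(3), it is a direct sum of modules $\mathbb C_z$ with $z\in Z$. Now
$$\operatorname{Hom}(V\otimes V'^*,\mathbb C_z)\cong\operatorname{Hom}(V,\mathbb C_z\otimes V')$$
vanishes unless $V=V'$ and $z=0$. So $f=0$ when $V\ne V'$.

When $V=V'$, the map $f$ factors through a sum of copies of $\mathbb 1$. Since $V$ is simple, $f=s\cdot\mathrm{coev}_V\circ\widetilde{\mathrm{ev}}_V$ for a scalar $s$. The partial trace property gives $\mathsf t(f)=s\,\mathsf d(V)$. Lemma 5 gives $\mathsf t(f)=\kappa(\delta)[L:Z]$. Therefore (2) holds with $\zeta=\kappa(\delta)[L:Z]\neq0$.

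**Stabilization coefficients.** The function $\theta$ descends to $L/Z$. Let $\gamma$ run over fixed representatives of $L/Z$. Substitute (3) and A(2) into (R2), with $V=M(\lambda)$ and $Y=M(\mu)$, $\mu=\lambda+\gamma$. Using
$$\frac{\kappa(\mu)^2\,b(\lambda,\mu)}{\theta(\lambda)\theta(\mu)}=\theta(\lambda-\mu)^{-1},$$
we obtain
$$\Delta_-=\sum_\gamma\theta(-\gamma)^{-1}\,\frac{H(\lambda)}{H(\lambda+\gamma)}$$
whenever $\Pi(\lambda):=\prod_\gamma H(\lambda+\gamma)\neq0$.

After multiplication by $\Pi^2$, this identity holds on all of $\Lambda$. It is therefore a polynomial identity in the algebraically independent functions $x_i$. Every translate of $H$ has constant term 1, so comparing constant terms gives $\Delta_-=\sum_\gamma\theta(\gamma)^{-1}$.

Finally, $b$ is nondegenerate on $L/Z$, so
$$\Big(\sum_\gamma\theta(\gamma)\Big)\Big(\sum_{\gamma'}\theta(\gamma')^{-1}\Big)=\sum_{\gamma,\gamma'}\frac{\theta(\gamma+\gamma')}{\theta(\gamma')}=\sum_\gamma\theta(\gamma)\sum_{\gamma'}b(\gamma,\gamma')=[L:Z].$$
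The formula for $\Delta_+$ follows from (R3). This completes the proof of Theorem A. ∎

## 5. Simple Lie algebras: proof of Theorem B

We quote one more result [H1; see also AA].

**(W)** A finite-dimensional $\mathfrak B$ has a finite set $\Sigma_+$ of positive roots, containing the $\alpha_i$, and
$$\delta=\sum_{\beta\in\Sigma_+}(N_\beta-1)\beta,\qquad N_\beta=\operatorname{ord}\chi(\beta,\beta).$$
Write $N_i=N_{\alpha_i}$. Suppose that, for a given $i$ and all $j\neq i$, we have $q_{ij}^2=q_{ii}^{a_{ij}}$ with $0\le-a_{ij}<N_i$. Put $a_{ii}=2$. Then the reflection $s_i:\alpha_j\mapsto\alpha_j-a_{ij}\alpha_i$ permutes $\Sigma_+\setminus\{\alpha_i\}$ and preserves the $N_\beta$. Consequently
$$s_i\text{ fixes }\delta-(N_i-1)\alpha_i.\tag{8}$$

Take $\Lambda=\mathfrak h^*$ and $\chi(\lambda,\mu)=q^{(\lambda,\mu)}$, so that $\Lambda^\perp=0$. The assumption $r>\max d_i$ gives $N_i\geq2$ and $N_i>-a_{ij}$ for the Cartan matrix of $\mathfrak g$. So $(q_{ij})$ is of finite Cartan type. By [H1], $\mathfrak B$ is finite-dimensional and $\Sigma_+$ is the set of positive roots of $\mathfrak g$.

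The algebra $\mathfrak B$ has the truncated PBW basis used in [Ru], in which the $N_\beta$-th power of every root vector is zero. Thus $\mathcal C$ is the category studied there.

**The ribbon structure.** By (8), $(\delta+\alpha_i,\alpha_i)=N_i(\alpha_i,\alpha_i)$. Hence $\kappa=q^{-(\delta,\cdot)}$ satisfies $\kappa(\alpha_i)=q_{ii}$. Since $\Lambda$ is divisible, $\kappa$ is the only character whose square is $b(\delta,\cdot)^{-1}$. By A(1), there is exactly one ribbon structure.

**The grading by $\mathfrak h^*/P$, for $r$ even.** Here $a$ is odd and
$$P^\perp=\frac ra\bigoplus_i\mathbb Z\frac{\alpha_i}{d_i}.$$
Put $Z_1=\bigoplus_i\mathbb ZN_i\alpha_i$, where $N_i=r/\gcd(r,d_i)$. Then $Z_1\subseteq Z=P\cap P^\perp$, so $[P:Z]$ is finite. We have $\theta(N_i\alpha_i)=q_{ii}^{N_i^2+N_i}=1$, so $\theta|_{Z_1}=1$ by (7).

Since $r$ is even and $d_i\le3$, the number $3r/d_i$ is an integer multiple of $N_i$. Thus $3aZ\subseteq Z_1$. As $3a$ is odd, (7) gives $\theta|_Z=1$. Theorem A(4) applies.

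**The grading by $\mathfrak h^*/Q$.** Let $Q^*$ be the dual lattice for $(\cdot,\cdot)$. Now $Z=Q\cap rQ^*$, which has finite index in $Q$. On $Q$ we have $\theta(z)=q^{(z,z+2\rho)}$, where $\rho$ is the Weyl vector. This is an integer power of $q^2$. If $r$ is odd, (7) therefore forces $\theta|_Z=1$.

Let $r$ be even, so that $q^r=-1$. For $z=ry\in Z$ we get
$$\theta(z)=(-1)^{\varphi(y)},\qquad\varphi(y)=r(y,y)+(2\rho,y).$$
The integer $\varphi(y)$ is even for $y\in Q$. By (7), $\varphi$ induces a homomorphism from the $r$-torsion subgroup of $Q^*/Q$ to $\mathbb Z/2$. Relative modularity fails exactly when this homomorphism is nonzero.

- **$E_6$, $E_8$, $G_2$, and $A_n$ with $n$ even.** The group $Q^*/Q$ has odd order, so the homomorphism is zero.

- **$F_4$.** Here $Q$ is isometric to the lattice $D_4$, so $(y,y)\in\mathbb Z$ for all $y\in Q^*$. Also $\rho\in Q$. Hence $\varphi$ is even.

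- **$A_{m-1}$ with $m$ even.** Put $e=\gcd(m,r)$ and $k=m/e$. The $r$-torsion is generated by the fundamental weight $\varpi_k$. We have $(\varpi_k,\varpi_k)=k(m-k)/m$ and $(2\rho,\varpi_k)=k(m-k)$. So $\varphi(\varpi_k)=(m-k)(r/e+k)$. This is odd exactly when $k$ is odd and $r/e$ is even, that is, when $v_2(r)>v_2(m)$.

- **$B_n$.** The group $Q^*/Q\cong(\mathbb Z/2)^n$ is generated by the halves $y$ of the short roots. For these, $(y,y)=1/2$ and $(2\rho,y)$ is odd. So $\varphi(y)\equiv r/2+1$, which is odd exactly when $4\mid r$.

- **$E_7$.** The generator $y=\varpi_7$ of $Q^*/Q\cong\mathbb Z/2$ has $(y,y)=3/2$ and $(2\rho,y)=27$. Again $\varphi(y)$ is odd exactly when $4\mid r$.

- **$C_n$ and $D_n$.** Here $Q=\{x\in\mathbb Z^n:\sum x_i\text{ even}\}$. The nonzero classes of $Q^*/Q$ are $v=(1,0,\dots,0)$, $s=(\frac12,\dots,\frac12)$ and $s+v$. The value $\varphi(v)$ is even. The class $s$ is $r$-torsion exactly when $n$ is even or $4\mid r$. In that case
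$$\varphi(s)=\frac{rn}4+\frac{n(n\pm1)}2,$$
with $+$ for $C_n$ and $-$ for $D_n$. Modulo 2, this is $0$ if $4\mid n$, it is $r/2+1$ if $n\equiv2\pmod 4$, and it is $r/4+(n\pm1)/2$ if $n$ is odd.

These cases give the table. Since $\mathfrak h^*/Q$ works for odd $r$ and $\mathfrak h^*/P$ works for even $r$, Theorem B follows. ∎

**Comparison with [Ru].** Generic semisimplicity is the smallness of $X_Q$. Triviality of the Müger center is A(3) with $L=\Lambda$.

The pivot $K_{2\rho}^{1-r}$ used in [Ru] agrees with ours exactly when $\delta=2(r-1)\rho$, that is, when every $N_\beta$ equals $r$. If some $d_i>1$ divides $r$, Proposition 4 shows that it does not give a ribbon structure. It must then be replaced by $K_{-\delta}$.

**Corollary 6.** Let $\mathfrak g$ be simply laced of rank $n$, let $q=e^{\pi i/r}$ with $r\geq2$, and take $L=P$. Then $\mathcal C$ is relative modular, and
$$\Delta_+/\Delta_-=e^{\pi i\mathsf c/2},\qquad\mathsf c=n-12(\rho,\rho)\frac{(r-1)^2}r .$$

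The number $\mathsf c$ is the central charge of the higher rank triplet algebra [FT], and hence of the singlet subalgebra that motivates [Ru].

*Proof.* Here $Z=rQ=Z_1$ for either parity of $r$, so A(4) applies. We have $\delta/2=(r-1)\rho\in P$ and
$$\theta(\gamma+\delta/2)=q^{(\gamma,\gamma)-(\delta,\delta)/4}.$$
Milgram's formula for the even positive definite lattice $\sqrt r\,Q$ states that $\sum_{\gamma\in P/rQ}q^{(\gamma,\gamma)}=[P:rQ]^{1/2}e^{\pi in/4}$. Since $\kappa(\delta)=q^{-(\delta,\delta)}$, Theorem A(4) gives
$$\Delta_+/\Delta_-=e^{\pi in/2}\,q^{-3(\delta,\delta)/2}=e^{\pi i\mathsf c/2}.\qquad∎$$

## 6. Lie superalgebras: proof of Theorem C

Each $\mathfrak g$ in Theorem C has the following standard properties [Ka].

- The form on $\mathfrak h^*$ is nondegenerate. It is rational on a lattice $\Gamma$ that is spanned by a basis of $\mathfrak h^*$ and contains the roots.
- The distinguished simple roots $\beta_1,\dots,\beta_n$ are linearly independent, and exactly one of them, $\beta_s$, is odd.
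- Each even $\beta_i$ is non-isotropic, and $a_{ij}=2(\beta_i,\beta_j)/(\beta_i,\beta_i)\in\mathbb Z_{\le0}$ for $j\ne i$.
- Let $2\rho$ be the sum of the even positive roots minus the sum of the odd ones. Then $(2\rho,\beta_i)=(\beta_i,\beta_i)$ for all $i$.

Let $p_i$ be the parity of $\beta_i$, and put $\langle\cdot,\cdot\rangle=\frac ar(\cdot,\cdot)$. Define
$$\Lambda=\mathfrak h^*\times\mathbb Z/2,\qquad\alpha_i=(\beta_i,p_i),\qquad\chi\big((\lambda,p),(\mu,p')\big)=(-1)^{pp'}e^{\pi i\langle\lambda,\mu\rangle}.$$
Then $\Lambda^\perp=0\times\mathbb Z/2$, so (D2) holds. Our hypothesis is:

**(S)** $\mathfrak B$ is finite-dimensional, and $\operatorname{ord}q_{ii}>-a_{ij}$ for all $i\ne s$ and $j\ne i$.

Condition (S) holds if $q^{(\beta,\beta)}$ has order greater than 3 for every even root $\beta$. Indeed, $-a_{ij}\le3$, and $(q_{ij})$ is then one of the finite-dimensional braidings of super type, or of Cartan type in the case of $\mathfrak{osp}(1|2k)$ [H2; AA, §§4–5].

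To identify $\mathcal C$, let $\Pi$ be the parity operator. Put $e_i=\Pi^{p_i}E_i$, $f_i=F_i$ and $k_i=\Pi^{p_i}K_i$. Then $k_i$ acts on weight $\lambda$ by $q^{(\beta_i,\lambda)}$, and
$$e_if_j-(-1)^{p_ip_j}f_je_i=\delta_{ij}(k_i-k_i^{-1}).$$
On tensor products, $e_i$ and $f_i$ act as $1\otimes e_i+e_i\otimes k_i$ and $k_i^{-1}\otimes f_i+f_i\otimes1$ with the Koszul sign rule. So $\mathcal C$ is the category of weight supermodules, with even morphisms, over the unrolled restricted quantum supergroup.

**The ribbon structure.** Write $\delta=(\bar\delta,p_\delta)$. Exactly two characters have square $b(\delta,\cdot)^{-1}$, namely
$$\kappa_\pm(\lambda,p)=(\pm1)^p\,e^{-\pi i\langle\bar\delta,\lambda\rangle}.$$
For $i\neq s$, condition (S) and (8) give $(\bar\delta+\beta_i,\beta_i)=N_i(\beta_i,\beta_i)$. Hence $\kappa_\pm(\alpha_i)=q_{ii}$.

For $i=s$, equation (5) gives $b(\delta,\alpha_s)^{-1}=q_{ss}^2$. So $\kappa_+(\alpha_s)$ and $\kappa_-(\alpha_s)$ are the two square roots of $q_{ss}^2$. Exactly one of $\kappa_\pm$ is therefore a pivot, and there is exactly one ribbon structure.

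**The grading.** Choose a positive integer $N$ such that $\Gamma_0=N\Gamma$ satisfies $\langle\Gamma_0,\Gamma\rangle\subseteq2\mathbb Z$. We write $\#$ for dual lattices with respect to $\langle\cdot,\cdot\rangle$.

*Case 1: the pivot is $\kappa_-$.* Then $\theta(\lambda,p)=e^{\pi i\langle\lambda,\lambda-\bar\delta\rangle}$. Take $L=\Gamma_0^\#\times\mathbb Z/2$, which contains $Q$. Then $Z=\Gamma_0\times\mathbb Z/2$ has finite index in $L$, and $\theta|_Z=1$.

*Case 2: the pivot is $\kappa_+$.* Then $\theta(\lambda,p)=(-1)^pe^{\pi i\langle\lambda,\lambda-\bar\delta\rangle}$. Put $\omega=\bar\delta+2\rho$, an element of the root lattice. The equations $\kappa_+(\alpha_i)=q_{ii}$ say that $\langle\omega,\beta_i\rangle$ is an integer congruent to $p_i$ modulo 2.

It follows that $\Gamma_1=\Gamma_0+\mathbb Z\omega$ is an integral lattice, and that
$$L=\{(\lambda,\ \langle\omega,\lambda\rangle\bmod2):\lambda\in\Gamma_1^\#\}$$
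contains $Q$. The subgroup $Z$ is the part of $L$ lying over $\Gamma_1$, so it has finite index.

Clearly $\theta=1$ on the part of $Z$ lying over $\Gamma_0$. At the element lying over $\omega$, its value is
$$(-1)^{2\langle\omega,\omega\rangle-\langle\omega,\bar\delta\rangle}=(-1)^{p_\delta}=\theta(\delta)=1,$$
where the last equality is (5). By (7), $\theta|_Z=1$.

In both cases Theorem A(4) applies. ∎

**Example.** For $\mathfrak{osp}(1|2)$ with $(\beta_1,\beta_1)=2$, condition (S) says only that $-q^2\neq1$. So Theorem C includes the orders $12,20,28,\dots$ excluded in [CHRY]. At those orders $-q^2$ has odd order, and the ribbon pivot is $\kappa_+$. It gives the odd line dimension $+1$, whereas the usual super pivots give it dimension $-1$.

## 7. Arbitrary diagonal type: proof of Theorem D

Let $Q=\mathbb Z^n$, and let $\chi_0$ be the symmetric bicharacter on $Q$ defined by $(q_{ij})$.

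Suppose $\Gamma\supseteq Q$ is a lattice to which $\chi_0$ has been extended as a symmetric bicharacter. Put $T=\operatorname{Hom}(\Gamma,\mathbb C^\times)$ and define
$$\Lambda=\Gamma\times T,\qquad\chi\big((\gamma,s),(\gamma',s')\big)=\chi_0(\gamma,\gamma')\,s(\gamma')\,s'(\gamma).$$
This is a datum, because $s(\gamma)^2=1$ for all $s\in T$ forces $\gamma=0$.

First take $\Gamma=Q$. Let $\varepsilon$ be the character of $Q$ with $\varepsilon(\alpha_i)=q_{ii}\chi_0(\delta,\alpha_i)$. Equation (5) gives
$$\varepsilon^2=1,\qquad\varepsilon(\delta)=1.\tag{9}$$

The identity $\varepsilon(\alpha_i)^2=1$ also applies to each Nichols subalgebra on one or two generators. For one generator, it shows that $q_{ii}$ is a root of unity. For two generators, the top degree is $k\alpha_i+l\alpha_j$ with $l\geq1$, and the identity reads $q_{ii}^{2k+2}q_{ij}^{2l}=1$. So every $q_{ij}$ is a root of unity.

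Hence $\chi_0=e^{\pi i\langle\cdot,\cdot\rangle}$ for a rational symmetric form. This formula extends $\chi_0$ to a bicharacter of finite order on
$$\Gamma=Q+\mathbb Z\,\frac\delta2 .$$
We now use the datum attached to this $\Gamma$.

By (9), $\varepsilon$ is trivial on $2\Gamma=2Q+\mathbb Z\delta$. So it extends to a character $\Gamma\to\{\pm1\}$. Then
$$\kappa(\gamma,s)=\varepsilon(\gamma)\,\chi_0(\delta,\gamma)^{-1}\,s(\delta)^{-1}$$
is a pivot with $\kappa^2=b(\delta,\cdot)^{-1}$.

Choose an even positive integer $m$ with $\chi_0^m=1$. Let $T[j]$ denote the $j$-torsion of $T$, and take $L=\Gamma\times T[2m]$.

An element $(\gamma,s)$ is orthogonal to $T[2m]$ exactly when $\gamma\in m\Gamma$. Such an element is also orthogonal to $\Gamma$ exactly when $s^2=1$. Thus
$$Z=m\Gamma\times T[2],$$
which has finite index in $L$.

On $m\Gamma$ we have $\theta=1$, because $m$ is even and $\chi_0^m=1$. For $s\in T[2]$ we have $\theta(0,s)=s(\delta)^{-1}=1$, because $\delta\in2\Gamma$. By (7) and Theorem A(4), $\mathcal C$ is relative modular. ∎
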